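\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\pa}{\partial}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Variation of lines on smooth hypersurfaces]{The variation of lines and osculating lines on every smooth hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X^n\subset\bP^{n+1}$ be any smooth complex hypersurface of degree $d\ge3$, with $n\ge3$. If $d\le n$, we prove that the variety of lines through a general point of $X$ moves in at least $n-2$ moduli, out of a possible $n$. If $d=3$, it moves in exactly $n$ moduli. If $d>n$, the $n!$ lines of highest contact move in at least $n-3$ moduli. The bounds come from a local theorem on Fubini forms.
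\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and context}

Let $X^n\subset\bP^{n+1}$ be a complex hypersurface of degree $d$. For a smooth point $x\in X$, write $\cC_{k,x}\subset\bP T_xX$ for the scheme of directions of lines meeting $X$ at $x$ with multiplicity at least $k+1$. When $d\le n$, the scheme $\cC_x=\cC_{d,x}$ parametrizes the lines of $X$ through $x$. It is the variety of minimal rational tangents of the Hwang--Mok theory \cite{Hwang}. Hwang asked how its projective equivalence class depends on $x$ when $d\ge3$. We call the number of moduli in which this class moves its \emph{variation}. The variation is at most $n$.

Landsberg and Robles \cite{LR} took up the question and extended it to the cones $\cC_{k,x}$. They found differential equations satisfied by the moduli map. For $d\ge4$ they showed that the variation is $n$ when $\cC_x$ lies in a suitable Zariski open set of its moduli space. For $d=3$ they verified this by computer for the Fermat cubics of dimension $3\le n\le6$. A given smooth hypersurface need not meet their open set, and the purpose of this paper is to treat all smooth hypersurfaces.

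In related work, Hwang and Kim \cite{HK} study the variation for general double covers of projective space, and Fu and Hwang \cite{FH} study structures of complete intersection type whose variation is zero. The parallel problem for hyperplane sections was reduced to a weak Lefschetz property by Beauville \cite{Beauville}, and solved for $d\ge4$ by Boij, Migliore, Mir\'o-Roig and Nagel \cite{BMMN}.

\subsection{The results}

Throughout, $n\ge3$. Precise definitions are in \S\ref{sec:forms}. We prove the following.

\begin{itemize}
\item (Theorem \ref{thm:smooth}.a) On every smooth hypersurface of degree $3\le d\le n$, the variation of $\cC_x$ is at least $n-2$.
\item (Theorem \ref{thm:smooth}.b) On every smooth hypersurface of degree $d>n$, the variation of the set $\cC_{n,x}$ of $n!$ points is at least $n-3$.
\item (Theorem \ref{thm:cubic}) On every smooth cubic, the variation of $\cC_x$ is exactly $n$. This includes the genus four curves on cubic fourfolds and the $K3$ surfaces on cubic fivefolds, the two cases singled out in \cite{LR}.
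\item (Theorem \ref{thm:local}) The first two bounds are local. They hold for any analytic hypersurface whose cones are smooth, after subtracting the dimension of its projective symmetry algebra.
\end{itemize}

For cubics this determines the variation completely. For $d\ge4$ it falls short of a complete answer: we do not decide which of $n-2$, $n-1$, $n$ can occur when $d\le n$. The example in \S\ref{sec:example} has smooth osculating cones of all orders up to $n$, no infinitesimal symmetries, and variation less than $n$. So the error term in the local theorem on osculating lines cannot simply be dropped.

The proof studies the linear system of normal components of projective vector fields along $X$. A direction in which $\cC_x$ does not move gives a member of this system that vanishes on the cone of lines through $x$. Its leading term at $x$ lies both in the ideal of $\cC_x$ and in a fundamental form of the system. Leading terms of degree at least five have too many derivatives for there to be many of them. Leading terms of degree four are controlled by the Cayley--Bacharach theorem, applied to the eigenvectors of the Fubini cubic. The prolongation property of fundamental forms is classical (Cartan; see \cite{GH}), and the filtration of vector fields by order of contact goes back to Singer \cite{Singer}.

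\section{Fubini forms and cones of osculating lines}\label{sec:forms}

\subsection{Notational conventions}

Let $T=\bC^n$, with coordinates $z=(z_1,\dots,z_n)$. For $w\in T$, $\pa_w$ is the derivative in the direction $w$. For $A\in\fgl(T)$ we put $A.P=\sum_i(Az)_i\pa_iP$. The part of degree $j$ of a power series $s$ is $s_j$. An \emph{analytic hypersurface} is a connected $n$-dimensional locally closed complex submanifold of $\bP^{n+1}$. A general point of it is one near which the finitely many ranks under discussion are constant.

\subsection{Fubini forms in graph coordinates}

Choose affine coordinates $(z_0,z)$ centered at $x$ in which $X$ is the graph
\[
z_0=f(z)=F_2+F_3+\cdots,\qquad \deg F_j=j .
\]
At the nearby point with parameter $y\in T$, let $F_j(y)$ be the part of $f(y+z)$ of degree $j$ in $z$. Up to constants, these are the Fubini forms in the coordinate framing of \cite[\S2.4]{LR}. The scheme $\cC_{k,x}$ is defined by
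\[
\cI_k=(F_2,\dots,F_k).
\]
If $X$ is algebraic with affine equation $P=P_1+\dots+P_d$, then $f(z)$ is a unit times $P(0,z)$. So $\cI_k$ is also generated by the restrictions of $P_2,\dots,P_k$ to $T$. In particular $F_j\in\cI_d$ for all $j$.

\begin{definition}
Let $3\le k\le n$. We say that $X$ is \emph{$k$-regular} at $x$ if, for $2\le j\le k$, the scheme $\cC_{j,x}$ is smooth of dimension $n-j$.
\end{definition}

\subsection{The variation}

Suppose $X$ is $k$-regular at a general point $x$. The assignment $y\mapsto\cC_{k,y}$ maps a neighborhood of $x$ to the Hilbert scheme of $\bP T$. Let $N_k\subset T$ be the space of vectors that its differential sends to the tangent space of the $GL(T)$-orbit of $\cC_{k,x}$, and put
\[
\delta_k=\dim N_k .
\]
The \emph{variation} of $\cC_{k,x}$ is $n-\delta_k$. This is the dimension of the union of the orbits of the $\cC_{k,y}$ minus the dimension of a general one. It agrees with the generic rank of the moduli map $\phi_k$ of \cite{LR}.

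\begin{lemma}\label{lem:criterion}
A vector $\xi$ lies in $N_k$ if and only if there is $A\in\fgl(T)$ such that
\begin{equation}\label{eq:s}
s=\pa_\xi f-\pa_\xi F_2+A.f
\end{equation}
satisfies $s_j\in\cI_k$ for all $j\le k$. In particular $N_k\subset N_3$. If $F_j(y)\in\cI_k(y)$ for all $j$ and all $y$ near $x$, then $s_j\in\cI_k$ for all $j$.
\end{lemma}

\begin{proof}
The derivative of $F_j(y)$ in the direction $\xi$ is $\pa_\xi F_{j+1}$, and $s_j=\pa_\xi F_{j+1}+A.F_j$ for $j\ge2$. A first-order deformation of a complete intersection is zero exactly when the derivatives of the generators lie in the ideal. This is the first assertion. For the last, write $F_j(y)=\sum_{i\le k}m_i(y)F_i(y)$ with $m_i$ holomorphic in $y$, and apply the derivation that sends each $F_i$ to $s_i$.
\end{proof}

\subsection{Regularity of smooth hypersurfaces}

The next statement is standard for $k=d$, and is known for general hypersurfaces \cite[Lemma 2.2]{BCFS}. See \cite{BM} for related dimension estimates. The method of differentiating a relation to shift its indices is in the spirit of \cite{Landsberg}.

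\begin{proposition}\label{prop:regular}
A smooth hypersurface of degree $d$ is $k$-regular at a general point for all $3\le k\le\min(d,n)$.
\end{proposition}

\begin{proof}
Let $P$ be an affine equation of $X$, and write
\[
P(x+tv)=\sum_jP_j(x,v)t^j,\qquad dP(x+tv)=\sum_j\nu_j(x,v)t^j .
\]
The covector $\nu_j$ is the differential of $P_j$ in $x$, and also the differential of $P_{j+1}$ in $v$. Thus $\nu_j(v)=(j+1)P_{j+1}$. It suffices to prove the following for each $k\le d$: if $x$ is general, $v\ne0$ and $P_1=\dots=P_k=0$, then $\nu_0,\dots,\nu_{k-1}$ are independent.

If this fails, then on some open subset of $X$ there are a holomorphic solution $v(x)$ and an integer $1\le m\le k-1$ with
\[
\nu_m\in E:=\langle\nu_0,\dots,\nu_{m-1}\rangle .
\]
Note that $E$ annihilates $v$. We show by induction that every $\nu_j$ lies in $E$. Suppose $\nu_0,\dots,\nu_j\in E$ on the open set, with $j\ge m$. Then $P_1,\dots,P_{j+1}$ vanish at $(x,v(x))$. Differentiating in a direction $w\in T_xX$ gives
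\[
\nu_i(w)=-\nu_{i-1}(\pa_wv),\qquad 1\le i\le j+1 .
\]
Write $\nu_j=\sum_{i<m}c_i\nu_i$. Then $\nu_{j+1}-\sum_{i<m} c_i\nu_{i+1}$ vanishes on $T_xX$, so it is a multiple of $\nu_0$. Hence $\nu_{j+1}\in E$.

It follows that the line $L$ through $x$ with direction $v$ lies on $X$, and that the partial derivatives of $P$ span at most $m<d$ dimensions on $L$. But a line through a general point is free \cite[II.3.11]{Kollar}, so $H^1(N_{L/X}(-1))=0$. The sequence
\[
0\to N_{L/X}(-1)\to\cO_L^{\,n}\to\cO_L(d-1)\to0
\]
then shows that the partial derivatives span $d$ dimensions, a contradiction.
\end{proof}

\subsection{Projections of the cones}

\begin{lemma}\label{lem:projection}
Suppose $X$ is $k$-regular at $x$.
\begin{enumerate}
\item[(a)] Let $2\le j\le k$, and let $y_1,\dots,y_r$ be independent linear forms with $r\le n-j+1$. Then $\bC[y_1,\dots,y_r]\cap\cI_j=0$.
\item[(b)] Let $G\in\cI_3$ be a form, and suppose $\pa_wG\in\cI_3$ for all $w$ in a three-dimensional subspace $U\subset T$. Then $G\in\cI_3^2$.
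\end{enumerate}
\end{lemma}

\begin{proof}
(a) The ideal $\cI_j$ is radical and contains no linear form, which settles $r=1$. If $r\ge2$, then $Y=\cC_{j,x}$ is irreducible of dimension at least $r-1$. Suppose its projection to $\bP^{r-1}$ is not dominant. Then the general fiber has positive dimension, and a hyperplane tangent to the image at a general point pulls back to a hyperplane tangent to $Y$ along a complete curve. This gives a nonzero section of $N_Y^*(1)=\bigoplus_{i=2}^j\cO(1-i)$ on that curve, which is impossible.

(b) We claim that $dG$ vanishes on the affine cone $\widehat\cC_3$ over $\cC_{3,x}$. This is clear if $n=3$. If $n\ge4$, then $\widehat\cC_3\to T/U$ is dominant by (a). So $U$ and the tangent space at a general point of $\widehat\cC_3$ span $T$, and $dG$ annihilates both. Now write $G=m_2F_2+m_3F_3$. Since $dF_2,dF_3$ are independent along $\cC_{3,x}$, we get $m_2,m_3\in\cI_3$.
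\end{proof}

\section{Results in terms of Fubini forms}\label{sec:local}

In this section $X$ is an analytic hypersurface that is $k$-regular at its general point $x$, with $3\le k\le n$. We normalize $F_2=\frac12\sum z_i^2$ and put $\ell_w=\pa_wF_2=\sum w_iz_i$.

\subsection{Eigenvectors of the Fubini cubic}

Introduce a new variable $\lambda$ of degree one, and set
\[
Q_i=\pa_iF_3-\lambda z_i,\qquad \fb=(Q_1,\dots,Q_n,F_2)\subset\bC[z,\lambda].
\]
For skew-symmetric $A$ we have
\begin{equation}\label{eq:inb}
A.F_3=\sum_i(Az)_iQ_i,\qquad 3F_3=\sum_iz_iQ_i+2\lambda F_2 .
\end{equation}
So $\fb$ contains the space of cubics
\[
W=\{A.F_3+cF_3+\ell F_2\mid A\text{ skew},\ c\in\bC,\ \ell\in T^*\}.
\]
A zero of $\fb$ with $z\ne0$ would be a singular point of $\cC_{3,x}$. Hence $\fb$ defines the single point $p_0=\{z=0\}$ of $\bP^n$, and the $Q_i$ show that this point is reduced.

Let $\Pi\subset\bP^n$ be a linear space of dimension $m\ge1$ through $p_0$. By Bertini's theorem, $m$ general quadrics of $\fb$ cut $\Pi$ in a reduced complete intersection $\Gamma\sqcup\{p_0\}$ of $2^m$ points. Choose vectors representing these points. Let $\cA_j\subset\bC^\Gamma$ consist of the restrictions of forms of degree $j$, and $\cB_j\subset\cA_j$ of the restrictions of those that vanish at $p_0$.

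We use the Cayley--Bacharach theorem in its residue form (see \cite{EGH} and \cite[Ch.~5]{Principles}). It says that there are nonzero weights $\rho_p$ on $\Gamma\sqcup\{p_0\}$ for which the restrictions of the forms of degrees $j$ and $m-1-j$ are exact annihilators of each other. For the pairing $\langle g,h\rangle=\sum_{p\in\Gamma}\rho_pg(p)h(p)$ on $\bC^\Gamma$, this gives
\begin{equation}\label{eq:CB}
\cB_j^\perp=\cA_{m-1-j}.
\end{equation}
It also shows that a form of degree at most $m-1$ vanishing on $\Gamma$ vanishes at $p_0$, and so lies in the ideal of the $m$ quadrics.

When $\Pi=\bP^n$ we take the quadrics to be $Q_i'=Q_i+c_iF_2$ with general $c_i$. Then $F_2$ has no zero on $\Gamma$.

\begin{lemma}\label{lem:W}
$\dim W=\binom n2+n+1$.
\end{lemma}

\begin{proof}
In a syzygy of $Q_1',\dots,Q_n',F_2$ with linear coefficients, the coefficient of $F_2$ vanishes on $\Gamma$, and so is zero. The other coefficients are then zero because the $Q'_i$ form a regular sequence of quadrics. Thus $Q_1,\dots,Q_n,F_2$ have no linear syzygy. By \eqref{eq:inb}, a relation $A.F_3+cF_3+\ell F_2=0$ forces $A=0$, $c=0$ and $\ell=0$.
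\end{proof}

\begin{lemma}\label{lem:three}
Let $\tilde q\in\bC[z,\lambda]$ be a quadric. If $\tilde q\,\ell_w\in\fb$ for all $w$ in a three-dimensional subspace $U\subset T$, then $\tilde q\in\fb$.
\end{lemma}

\begin{proof}
Put $\ell_U=\{\ell_w\mid w\in U\}$. We first show:
\begin{equation}\label{eq:restrict}
\text{every form of degree $n-2$ vanishing at $p_0$ lies in $\fb+(\ell_U)$.}
\end{equation}
For $n=3$ this is obvious. For $n\ge4$, take $\Pi=\{\ell_U=0\}$, so that $m=n-3$. A further general quadric $g\in\fb$ has no zero on $\Gamma$, and $\cA_{n-4}=\cB_0^\perp=\bC^\Gamma$. So the given form agrees with a multiple of $g$ on $\Gamma\sqcup\{p_0\}$. This proves \eqref{eq:restrict}.

Now take $\Pi=\bP^n$. On $\Gamma$ we have $\lambda z_i=\pa_iF_3+c_iF_2$, so $\cB_{n-1}=\sum_iz_i\cB_{n-2}$. Together with \eqref{eq:restrict}, this gives
\[
\cB_{n-1}=\ell_U\cB_{n-2}+F_2\cB_{n-3}.
\]
For $w\in U$ there is a linear form $m_w$ with $\tilde q\,\ell_w=F_2m_w$ on $\Gamma$. By \eqref{eq:CB},
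\[
\langle\tilde q/F_2,\ell_wb\rangle=\langle m_w,b\rangle=0\quad(b\in\cB_{n-2}),
\qquad
\langle\tilde q/F_2,F_2b\rangle=\langle\tilde q,b\rangle=0\quad(b\in\cB_{n-3}).
\]
Hence $\tilde q/F_2\in\cB_{n-1}^\perp=\cA_0$, so $\tilde q-cF_2$ vanishes on $\Gamma$ for some constant $c$. Its degree is at most $n-1$, so it lies in $(Q_1',\dots,Q_n')$.
\end{proof}

\subsection{The normal linear system}

To a projective vector field $\eta$ attach its normal component $s_\eta=\eta(z_0-f)|_X$, a function of $z$. Let $\Lambda$ be the space of these functions. The kernel of $\eta\mapsto s_\eta$ is the algebra of projective vector fields tangent to $X$. We denote its dimension by $a$.

Put $e=\sum z_i\pa_if-f=\sum_j(j-1)F_j$. A projective vector field is a sum of affine functions times $\pa_0$, the $\pa_i$ and the Euler field. So $\Lambda$ is spanned by the products
\begin{equation}\label{eq:products}
uv,\qquad u\in\{1,z_1,\dots,z_n,f\},\quad v\in\{1,\pa_1f,\dots,\pa_nf,e\}.
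\end{equation}
Let $\Lambda^j\subset\Lambda$ consist of the functions that vanish to order at least $j$ at $x$. The \emph{fundamental forms} of $\Lambda$ are the spaces $\Phi_j=\{s_j\mid s\in\Lambda^j\}$. Set
\[
\widetilde F_4=F_4-\tfrac14\sum_i(\pa_iF_3)^2,\qquad
\Theta=\{\ell_wF_3-F_2\pa_wF_3+cF_2^2\mid w\in T,\ c\in\bC\}\subset\cI_3 .
\]
Since $F_2$ is irreducible and does not divide $F_3$, we have $\dim\Theta=n+1$.

\begin{lemma}\label{lem:Phi}
At a general point:
\begin{enumerate}
\item[(a)] $\pa_w\Phi_{j+1}\subset\Phi_j$ for all $j$ and all $w\in T$.
\item[(b)] $\Phi_3=W+\{\pa_w\widetilde F_4\mid w\in T\}$, and $\dim\Phi_3/W=n-\delta_3$.
\item[(c)] $\Theta\subset\Phi_4$, and
\begin{equation}\label{eq:budget}
\dim\Phi_4/\Theta+\dim\Lambda^5\le n .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) As the base point varies, the spaces $\Lambda^{j+1}$ form a holomorphic subbundle of the trivial bundle with fiber $\Lambda$. Extend $s\in\Lambda^{j+1}$ to a local section of this subbundle. Its derivative in the direction $w$ lies in $\Lambda^j$, and the part of degree $j$ of that derivative is $-\pa_ws_{j+1}$.

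(b), (c) Define $A_w\in\fgl(T)$ by $A_wz=-\frac12\nabla\pa_wF_3$. Then $A_w.F_2=-\pa_wF_3$ and $A_w.F_3=-\frac14\pa_w\sum_i(\pa_iF_3)^2$. The following elements lie in $\Lambda^3$:
\begin{equation}\label{eq:table}
\begin{array}{lcl}
A.f\quad(A\text{ skew})&=&A.F_3+\cdots\\
e-f&=&F_3+\cdots\\
\ell_we&=&\ell_wF_2+\cdots\\
\pa_wf-\ell_w+A_w.f&=&\pa_w\widetilde F_4+\cdots\\
\ell_we-f\pa_wf&=&\ell_wF_3-F_2\pa_wF_3+\cdots\\
fe&=&F_2^2+\cdots.
\end{array}
\end{equation}
By \eqref{eq:products}, they span $\Lambda$ together with $1$, the $z_i$, and the functions $A.f$ for symmetric $A$. These last functions have independent leading terms of degree at most two. So the elements \eqref{eq:table} span $\Lambda^3$. This gives the formula for $\Phi_3$, the inclusion $\Theta\subset\Phi_4$, and the bound $\dim\Lambda^3\le\binom n2+3n+2$. Lemma \ref{lem:W} then yields $\dim\Lambda^4\le2n+1$, which is \eqref{eq:budget}.

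Finally, in \eqref{eq:s} the condition $s_2\in\cI_3$ says that $A-A_\xi$ is the sum of a skew matrix and a scalar. It follows that $N_3=\{\xi\mid\pa_\xi\widetilde F_4\in W\}$, so $\dim\Phi_3/W=n-\delta_3$.
\end{proof}

\subsection{Results}

\begin{theorem}\label{thm:local}
Let $X$ be an analytic hypersurface that is $k$-regular at a general point, with $3\le k\le n$. Let $a$ be the dimension of the algebra of projective vector fields tangent to $X$.
\begin{enumerate}
\item[(a)] If $F_j\in\cI_k$ for all $j$ at general points, then $\delta_k\le a+2$.
\item[(b)] If $k=n$, then $\delta_n\le a+3$.
\end{enumerate}
\end{theorem}

The proof rests on three lemmas, one for each range of degrees of a leading term.

\begin{lemma}\label{lem:quartic}
If $\Phi_4$ contains a quartic $G\in\cI_k$ that is not in $\Theta$, then $\delta_3\le2$.
\end{lemma}

\begin{proof}
Write $G=\mu F_4+\ell F_3+qF_2$, and put
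\[
H=G-\mu\widetilde F_4=\tfrac\mu4\sum_i(\pa_iF_3)^2+\ell F_3+qF_2 .
\]
By Lemma \ref{lem:Phi}.a,b, all first derivatives of $H$ lie in $\Phi_3$, and $U=\{w\mid\pa_wH\in W\}$ has dimension at least $\delta_3$.

Modulo $\fb$ we have $F_2\equiv F_3\equiv0$ and $\pa_iF_3\equiv\lambda z_i$. Therefore
\[
\pa_wH\equiv\tfrac\mu2\lambda\sum_iz_i\pa_i\pa_wF_3+\ell\,\pa_wF_3+q\,\ell_w\equiv\tilde q\,\ell_w,
\qquad \tilde q=\mu\lambda^2+\lambda\ell+q .
\]
If $\delta_3\ge3$, Lemma \ref{lem:three} gives $\tilde q=\sum u_iQ_i+cF_2$ with constant coefficients. This means $\mu=0$, $\ell=-\ell_u$ and $q=\pa_uF_3+cF_2$. Then $G\in\Theta$, contrary to hypothesis.
\end{proof}

\begin{lemma}\label{lem:quintic}
Let $G\in\cI_{\min(k,4)}$ be a quintic. If $\pa_wG\in\Theta$ for all $w$ in a three-dimensional subspace $U\subset T$, then $G=0$.
\end{lemma}

\begin{proof}
We first show that $G\in\cI_3$. We may assume $k\ge4$. Then $n\ge4$ and $\widehat\cC_3$ is irreducible. Let $y_1,\dots,y_{n-3}$ be linear forms defining $U$. By Lemma \ref{lem:projection}.a they are algebraically independent on $\widehat\cC_3$. Since $\Theta\subset\cI_3$, along $\widehat\cC_3$ the differential $dG$ is a combination of the $dy_i$. So $G$ is algebraic over $\bC(y_1,\dots,y_{n-3})$ in the function field of $\widehat\cC_3$. If $G\notin\cI_3$, its minimal polynomial gives a relation $\sum_ib_i(y)G^i\in\cI_3$ with polynomial coefficients and $b_0\ne0$. Then $b_0\in\cI_4$, which contradicts Lemma \ref{lem:projection}.a.

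By Lemma \ref{lem:projection}.b we now have $G=\ell F_2^2+cF_2F_3$. For $w\in U$, write
\[
\pa_wG=\ell_uF_3-F_2\pa_uF_3+c'F_2^2 .
\]
Reducing modulo $F_2$ gives $u=cw$. Cancelling $\ell_uF_3$ and dividing by $F_2$ then gives
\[
c\,\pa_wF_3+\ell\,\ell_w\in\bC F_2 .
\]
So $(c\lambda+\ell)\ell_w\in\fb$ for all $w\in U$. By Lemma \ref{lem:three}, $\lambda(c\lambda+\ell)\in\fb$, and evaluation at $p_0$ gives $c=0$. Since $F_2$ is irreducible, $\ell=0$ as well.
\end{proof}

\begin{lemma}\label{lem:higher}
Let $j\ge6$. Suppose that $\dim\Lambda^j\ge2$ and that $\Phi_j$ contains a nonzero form $G\in\cI_k$. Then $j=6$, $\dim\Lambda^6=2$, and $\Phi_5$ consists of polynomials in $n-4$ fixed linear forms.
\end{lemma}

\begin{proof}
Let $h_i$ be the dimension of the space of derivatives of $G$ that have degree $i$. By Lemma \ref{lem:Phi}.a this space lies in $\Phi_i$. The form $G$ is a polynomial in $r=h_{j-1}$ linear forms. It lies in $\cI_{\min(j,k)}$, so Lemma \ref{lem:projection}.a gives
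\[
r\ge\max(2,\,n-j+2).
\]
The $h_i$ are the Hilbert function of a graded Gorenstein algebra. By Macaulay's bound, $h_i=1$ for some $1\le i\le j-1$ would force $r=1$. So $h_i\ge2$ in this range.

By \eqref{eq:budget}, $r\le\dim\Phi_{j-1}\le n-2$. So, by Lemma \ref{lem:projection}.a, no nonzero derivative of $G$ lies in $\cI_3$. In particular the quartic derivatives inject into $\Phi_4/\Theta$. Applying \eqref{eq:budget} again,
\[
n\ge\dim\Lambda^j+\sum_{i=4}^{j-1}h_i\ge2+(n-j+2)+2(j-5)=n+j-6 .
\]
Thus $j=6$ and equality holds throughout. In particular $r=n-4$, and $\Phi_5$ is spanned by the first derivatives of $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Part (b) is trivial for $n=3$, so in that part we assume $n\ge4$. Put $\kappa=\infty$ in (a) and $\kappa=n$ in (b), and let
\[
K=\{s\in\Lambda\mid s_j\in\cI_k\text{ for all }j\le\kappa\},\qquad K^j=K\cap\Lambda^j .
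\]
The functions $f$, $e$, $\ell_we$, $f\pa_wf$ and $fe$ belong to $K$, and come from vector fields that vanish at $x$. For $\xi\in N_k$, the function \eqref{eq:s} belongs to $K$ by Lemma \ref{lem:criterion}, and comes from a field with value $-\xi$ at $x$. Subtracting a combination of $f$, $e-f$ and the $\ell_we$ moves it into $K^4$. The last two rows of \eqref{eq:table} supply $n+1$ more independent fields, which vanish at $x$. Hence
\[
\dim K^4\ge n+1+\delta_k-a .
\]

If some element of $K^4$ has its quartic term outside $\Theta$, then $\delta_k\le\delta_3\le2$ by Lemma \ref{lem:quartic}, and both parts hold. Otherwise $\dim K^5\ge\delta_k-a$. It remains to prove that $\dim K^5\le2$ in (a) and $\dim K^5\le3$ in (b).

Suppose $\dim K^5\ge3$. Then $\dim\Phi_4/\Theta\le n-3$ by \eqref{eq:budget}. So for each $G\in\Phi_5$, the space $\{w\mid\pa_wG\in\Theta\}$ has dimension at least three. By Lemma \ref{lem:quintic}, $\Phi_5\cap\cI_{\min(k,4)}=0$. Among the quintics of $\cI_k$, those of $\cI_{\min(k,4)}$ have codimension at most one. Therefore, provided $\kappa\ge5$,
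\begin{equation}\label{eq:K6}
\dim K^6\ge\dim K^5-1 .
\end{equation}

(a) Let $j\ge6$ be the least order of vanishing of an element of $K^6$. Then $\dim\Lambda^j\ge\dim K^6\ge2$, and Lemma \ref{lem:higher} applies. It gives $\dim K^6\le2$, so some element of $K^5$ has a nonzero quintic term. That term lies in $\cI_{\min(k,5)}$ and is a polynomial in $n-4$ linear forms. This contradicts Lemma \ref{lem:projection}.a.

(b) Suppose $\dim K^5\ge4$. Then $\Phi_5\ne0$ by Lemma \ref{lem:Phi}.a. Moreover $\Phi_4\ne\Theta$, because a quintic with all its first derivatives in $\Theta$ lies in $\cI_3$ by Euler's formula, and is then zero by Lemma \ref{lem:quintic}. So \eqref{eq:budget} gives $n\ge5$, and \eqref{eq:K6} gives $\dim K^6\ge3$.

If the least order $j$ of an element of $K^6$ were at most $n$, Lemma \ref{lem:higher} would be contradicted, since $\dim\Lambda^j\ge3$. So $K^6\subset\Lambda^{n+1}$, and $\Phi_j\ne0$ for $5\le j\le n+1$. Now \eqref{eq:budget} gives
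\[
n\ge1+(n-4)+\dim\Lambda^{n+1}\ge n .
\]
Thus $\dim\Phi_5=1$ and $\dim K^6=3$. Since $\dim K^5\ge4$, the space $\Phi_5$ is spanned by an element of $\cI_5$. On the other hand, the first derivatives of a nonzero element of $\Phi_6$ span $\Phi_5$, so $\Phi_5$ is spanned by the fifth power of a linear form. This contradicts Lemma \ref{lem:projection}.a.
\end{proof}

\subsection{Example}\label{sec:example}

Consider a branch of the graph of
\[
f(y)=\sum_{i=1}^n\bigl(\tfrac12y_i^2+\log y_i\bigr).
\]
At the point $y$, in the coordinates $u_i=z_i/y_i$,
\[
F_2=\tfrac12\sum_i(y_i^2-1)u_i^2,\qquad F_j=\tfrac{(-1)^{j-1}}j\sum_iu_i^j\quad(j\ge3).
\]
So the class of $\cC_{k,y}$ depends only on the point $[y_1^2-1:\dots:y_n^2-1]\in\bP^{n-1}$, and $\delta_k\ge1$.

This hypersurface is $n$-regular at a general point. Indeed, by the Vandermonde determinant, the coordinates of a nonzero solution of $F_3=\dots=F_j=0$ take at least $j-1$ distinct nonzero values. So these equations are transverse, and Bertini's theorem applies to the diagonal quadric $F_2$.

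Also $a=0$. To see this, put $q=\frac12\sum y_i^2$ and $L=\sum\log y_i$, so that
\[
f=q+L,\qquad e=q+n-L,\qquad \pa_if=y_i+y_i^{-1}.
\]
The function $L$ is transcendental over $\bC(y)$. Comparing coefficients of $L^2$, $L$ and $1$ shows that the only linear relation among the products \eqref{eq:products} is $f+e=\sum y_i\pa_if$. So $\dim\Lambda=(n+2)^2-1$, the dimension of the space of projective vector fields.

Thus the inequality of Theorem \ref{thm:local}.b cannot be improved to $\delta_n\le a$.

\section{Smooth hypersurfaces}

\begin{theorem}\label{thm:smooth}
Let $X^n\subset\bP^{n+1}$ be a smooth hypersurface of degree $d\ge3$, with $n\ge3$.
\begin{enumerate}
\item[(a)] If $d\le n$, the variation of $\cC_x$ is at least $n-2$.
\item[(b)] If $d>n$, the variation of $\cC_{n,x}$ is at least $n-3$.
\end{enumerate}
\end{theorem}

\begin{proof}
The partial derivatives of a homogeneous equation of $X$ form a regular sequence of degree at least two, so they have no linear syzygy. With Euler's formula, this gives $a=0$. By Proposition \ref{prop:regular}, $X$ is $\min(d,n)$-regular at a general point. Apply Theorem \ref{thm:local}.a with $k=d$ in the first case, and Theorem \ref{thm:local}.b in the second.
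\end{proof}

\begin{remark}
The proof locates any loss of variation. If the variation in (a) is less than $n$, then one of two things happens at a general point. Either some quadric $\tilde q\notin\fb$ satisfies $\tilde q\,\ell_w\in\fb$ for some $w\ne0$, or a nonzero projective vector field is tangent to $X$ there to order five, that is, $\Lambda^5\ne0$.
\end{remark}

\section{Cubic hypersurfaces}

\begin{theorem}\label{thm:cubic}
On every smooth cubic hypersurface of dimension $n\ge3$, the variation of $\cC_x$ is $n$.
\end{theorem}

Let $F$ be a homogeneous equation of $X$, let $J$ be its Jacobian ideal, and let $R$ be the quotient of the polynomial ring by $J$. We reduce the theorem to the following statement.

\begin{lemma}\label{lem:lefschetz}
Multiplication $R_2\to R_3$ by a general linear form $\ell$ is injective.
\end{lemma}

\begin{proof}
For $n=3$ this follows from \cite[Theorem 1]{AR}: an Artinian complete intersection of quadrics in at most five variables has the weak Lefschetz property. So let $n\ge4$, and suppose that a general $\ell$ annihilates a nonzero $q\in R_2$.

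As in \cite{BMMN}, we use the Socle Lemma of Huneke and Ulrich \cite{HU}. It states that, for a finitely generated graded module $M$ in characteristic zero and a general linear form $\ell$, if $\ell$ annihilates a nonzero element of degree $t$, then $M/\ell M$ has a nonzero socle element of degree at most $t$. So $R/\ell R$ has such an element of degree at most two.

Choose a basis of $J_2$ whose last $n+1$ members restrict to a regular sequence on $\{\ell=0\}$. They define an Artinian Gorenstein ring $R'$ in $n+1$ variables, with socle in degree $n+1\ge5$. We have $R/\ell R=R'/(q_0)$, where $q_0$ is the class of the remaining member. We use the following fact.
\begin{itemize}
\item[$(*)$] A nonzero element of $R'_j$ is annihilated by at most $j$ independent linear forms.
\end{itemize}
Indeed, the ideal it generates contains the socle, which lies $n+1-j$ degrees higher. On the other hand, the quotient of $R'$ by $c$ independent linear forms is a quotient of a complete intersection of $n+1-c$ quadrics, so it vanishes in degrees above $n+1-c$.

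The class $q_0$ is nonzero, since $R'$ has no socle in degree at most two. Reduce the relation $\ell q\in J$ modulo $\ell$. The coefficient of $q_0$ is a nonzero linear form, for otherwise all the coefficients would be divisible by $\ell$ and $q$ would lie in $J$. So $q_0$ is annihilated by a nonzero element of $R'_1$.

Let $h\in R'\setminus(q_0)$ represent the socle element, so that $hR'_1\subset(q_0)$. By $(*)$, $h$ has degree exactly two. If $m\in R'_1$ and $q_0m=0$, then $hmR'_1\subset q_0mR'_1=0$, so $hm=0$. Hence $q_0m\mapsto hm$ is a well-defined endomorphism of the nonzero space $q_0R'_1$. An eigenvector gives $\beta\in\bC$ and $m\in R'_1$ with
\[
h'm=0,\qquad q_0m\ne0,\qquad\text{where } h'=h-\beta q_0\ne0 .
\]
Every $m'\in R'_1$ with $q_0m'\in h'R'_1$ annihilates the cubic $q_0m$. By $(*)$, the subspace $h'R'_1$ of $q_0R'_1$ has dimension at least $n-1$. Multiplication by $q_0$ has a nonzero kernel, so these $m'$ form a space of dimension at least $n\ge4$. This contradicts $(*)$.
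\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cubic}]
The linear forms for which $R_2\to R_3$ is not injective are the common zeros of minors of degree $\dim R_2=\binom{n+2}2$. By Lemma \ref{lem:lefschetz}, one of these minors is nonzero. The dual variety of $X$ is an irreducible hypersurface of degree $3\cdot2^n>\binom{n+2}2$, so that minor does not vanish on it. Hence the equation $\ell$ of the tangent hyperplane at a general point $x$ is injective on $R_2$.

Let $\xi\in N_3$, and let $\hat x$ be a vector representing $x$. By Lemma \ref{lem:criterion} there is a linear vector field $\eta$ on $\bC^{n+2}$, inducing the tangent vector $-\xi$ at $x$, such that $\eta F$ vanishes on every line of $X$ through $x$. By Proposition \ref{prop:regular}, the union of these lines is the reduced complete intersection with ideal $(\ell,\pa_{\hat x}F,F)$. So
\[
\eta F=\ell q+m\,\pa_{\hat x}F+cF
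\]
with $q$ quadratic, $m$ linear and $c$ constant. Subtracting $m\,\pa_{\hat x}$ and a multiple of the Euler field from $\eta$ does not change the tangent vector that it induces at $x$. So we may assume $\eta F=\ell q$.

Then $\ell q=0$ in $R$, so $q\in J$, say $q=\pa_uF$. The partial derivatives of $F$ have no linear syzygy, so $\eta=\ell\,\pa_u$. This field vanishes at $\hat x$, and therefore $\xi=0$.
\end{proof}

\end{document}
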